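\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}_0}
\newcommand{\cp}{\mathbb{C}_+}
\newcommand{\ee}{\mathbb{E}\,}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\jE}{\langle E\rangle}

\begin{document}
\title[Hierarchical Anderson Model]{Sharp Localization Bounds for the Hierarchical Anderson Model in All Spectral Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47B80, 82B44}
\keywords{Hierarchical Anderson model, eigenfunction correlator, Wegner estimate, Poisson statistics}

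\begin{abstract}
We prove eigenfunction correlator localization for the hierarchical Anderson model on the whole energy axis, at every disorder strength and in every finite spectral dimension, for all bounded single-site densities with at most Cauchy tails. This removes the non-concentration hypothesis from the theorem of von Soosten and Warzel. Our bound on the correlator is optimal up to a constant factor, and it extends to hopping strengths which decay only polynomially in the hierarchical distance. Bounds on inverse participation ratios and Poisson statistics follow in the same generality. We also show that the non-concentration hypothesis holds locally on an open dense subset of the spectrum, but can fail at a spectral edge. The main new tool is a Wegner estimate for the spectral measure of an arbitrary vector.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Dyson's hierarchical approximation~\cite{Dyson} replaces a lattice by a nested family of blocks, on which a renormalization step can be carried out exactly. In statistical mechanics the resulting models retain the phase transitions of their lattice counterparts, with the decay rate of the interaction playing the role of the dimension. Bovier~\cite{Bovier} introduced the corresponding version of the Anderson model and suggested that, in spectral dimension $d_s>4$, extended states survive weak disorder at one special energy.

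The spectrum of this model is now known to be pure point. This was shown by Molchanov~\cite{Molchanov} for Cauchy disorder, by Kritchevski~\cite{K1,K2} for $d_s<4$ or disorder with a Cauchy component, and by von Soosten and Warzel~\cite{vSW} in general. The spectral type, however, is blind to what happens at a single energy, and numerical work of Metz, Leuzzi, Parisi and Sacksteder~\cite{MLPS} pointed to delocalization at one energy already for $d_s>2$ (see also~\cite{MLP}). To exclude this, one needs finite-volume estimates which remain effective in arbitrarily short energy intervals. Such estimates form the main result of~\cite{vSW}. They are conditional on a hypothesis about the renormalization flow, which was verified there in special cases and posed as an open problem in~\cite{vSW,vSW2}. In particular, uniformly distributed disorder with $d_s\ge2$ and Gaussian disorder with $d_s\ge4$ were left open. The purpose of this paper is to prove these estimates unconditionally and in sharp form.

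We now define the model, keeping the notation of~\cite{vSW} where possible. For $j\in\nn$ let $B_r(j)$ be the block $\{l2^r,\dots,(l+1)2^r-1\}$ containing $j$, and let $B_r=B_r(0)$. These blocks are the balls of the ultrametric $d(j,k)=\min\{r\ge0\,|\,k\in B_r(j)\}$. The Hamiltonian on $\ell^2(\nn)$ is
\[
H=\Delta+V,\qquad \Delta=\sum_{r\ge1}p_rE_r,\qquad (E_r\psi)(j)=2^{-r}\sum_{k\in B_r(j)}\psi(k),
\]
with real coefficients $p_r$. The spectrum of $\Delta$ consists of the points $\lambda_m=\sum_{r\le m}p_r$ with $0\le m\le\infty$. The potential values $V_k$ are independent with a common density $\varrho$. Writing
\[
P_z(v)=\frac1\pi\frac{\im z}{|v-z|^2}\quad(z\in\cp),\qquad P=P_i,
\]
for the Cauchy densities, we retain the standing assumption of~\cite{vSW} that
\begin{equation}\label{eq:rho}
\varrho\le C_\varrho P\quad\text{for some }C_\varrho<\infty .
\end{equation}
The hopping strengths considered in~\cite{vSW} satisfy
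\begin{equation}\label{eq:exp}
|p_r|\le\epsilon\,2^{-cr}\quad\text{for some }\epsilon,c>0,
\end{equation}
and $p_r=\epsilon2^{-cr}$ has spectral dimension $d_s=2/c$. We will need only that
\begin{equation}\label{eq:poly}
\sum_{r\ge1}r^\beta|p_r|<\infty\quad\text{for some }\beta>3,
\end{equation}
which also admits Laplacians of infinite spectral dimension. Conditions~\eqref{eq:rho} and~\eqref{eq:poly} are in force throughout. Unless stated otherwise, $C$ denotes a finite constant which depends only on $\varrho$, $(p_r)$ and $\beta$, and which may change from line to line.

The renormalization group of~\cite{MG,MLPS,vSW} acts on densities through the map $T_p$, where $T_p\varrho$ is the density of $\big(\frac1{2V}+\frac1{2V'}\big)^{-1}+p$ for independent $V,V'$ with density $\varrho$. We set
\[
\varrho_n^E=T_{p_n}\cdots T_{p_1}\varrho(\cdot+E).
\]
Under~\eqref{eq:exp}, the non-concentration hypothesis~\cite[Assumption 1.1]{vSW} on a set $I\subset\rr$ reads
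\begin{equation}\label{eq:NC}
\sup_{E\in I}\|\varrho_n^E\|_\infty=\mathcal O\big(2^{(c-\delta)n}\big)\quad\text{for some }\delta>0 .
\end{equation}
It was established in~\cite{vSW} for $c>1$, for Gaussian $\varrho$ with $c>1/2$, and for mixtures of Cauchy densities whose widths are bounded below. We do not assume it.

\section{Main Results}\label{results}

Let $H_n$ be the restriction of $H$ to $\ell^2(B_n)$, and set $H_\infty=H$, $B_\infty=\nn$. The eigenfunction correlator (EC) $Q_n(j,k;I)$ is the total variation on $I$ of the spectral measure $\langle\delta_k,1_{\bullet}(H_n)\delta_j\rangle$. Its decay will be expressed through
\[
b_n=\sum_{r>n}|p_r|,\qquad \theta_r=2^{-r}b_{r-1},\qquad \Lambda(s)=s\log(e+1/s),\quad\Lambda(0)=0 .
\]
Note that $\theta_r$ bounds the matrix elements of $\Delta$ between sites at distance $r$.

\begin{theorem}[EC localization]\label{thm:EC}
There is $C<\infty$ such that
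\begin{equation}\label{eq:EC}
\ee Q_n(j,k;I)\le C\min\{|I|,1\}\,\Lambda(\theta_{d(j,k)})
\end{equation}
for all $n\le\infty$, all distinct $j,k\in B_n$, and all Borel sets $I\subset\rr$. Consequently,
\begin{equation}\label{eq:ECsum}
\sup_{n\le\infty}\,\sup_{j\in B_n}\sum_{k\in B_n}2^{\mu d(j,k)}\,\ee Q_n(j,k;I)\le C_\mu\min\{|I|,1\}
\end{equation}
holds with $\mu=0$. Under~\eqref{eq:exp} it holds with every $\mu<c$, and
\begin{equation}\label{eq:ECexp}
\ee Q_n(j,k;I)\le C\min\{|I|,1\}\;d(j,k)\,2^{-(1+c)d(j,k)}\qquad(j\ne k).
\end{equation}
\end{theorem}

Theorem 2.1 of~\cite{vSW} asserts~\eqref{eq:ECsum} for some $\mu>0$ on bounded intervals where~\eqref{eq:NC} holds, and its proof yields any $\mu<c$. Theorem~\ref{thm:EC}, which is proved in Section~\ref{localization}, dispenses with~\eqref{eq:NC} and reaches the endpoint of the decay rate. Since $I=\rr$ is allowed, dynamical localization also holds without an energy cutoff: under~\eqref{eq:exp},
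\[
\ee\sup_{t\in\rr}\sum_{k:\,d(j,k)\ge R}|\langle\delta_k,e^{-itH}\delta_j\rangle|\le CR\,2^{-cR}\qquad(R\ge1).
\]
Neither the exponent nor the prefactor $d(j,k)$ in~\eqref{eq:ECexp} can be improved, as we show in Appendix~\ref{lower}.

\begin{proposition}[Optimality]\label{prop:lower}
Let $p_r=\epsilon2^{-cr}$, let $\varrho$ be continuous and strictly positive, and let $I$ be a bounded interval of positive length. Then there is $\kappa>0$ such that
\[
\ee Q_n(j,k;I)\ge\kappa\,d(j,k)\,2^{-(1+c)d(j,k)}
\]
for all $n<\infty$ and $j,k\in B_n$.
\end{proposition}

The factor $|I|$ in Theorem~\ref{thm:EC} is what rules out an exceptional energy. As in~\cite{vSW}, this can be phrased in terms of the inverse participation ratios (IPRs) $\|\psi_\lambda\|_4^4$ of the normalized eigenfunctions $\psi_\lambda$ of $H_n$.

\begin{corollary}[IPRs]\label{cor:IPR}
For all $n<\infty$, $E\in\rr$ and $W,\varepsilon>0$,
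\[
\pp\big(\text{there is }\lambda\in\sigma(H_n)\text{ with }|\lambda-E|\le2^{-n}W\text{ and }\|\psi_\lambda\|_4^4\le\varepsilon\big)\le CW\varepsilon .
\]
\end{corollary}

The conditional bound in~\cite[Cor.~2.3]{vSW} has $\varepsilon^{1/4}$ in place of $\varepsilon$ on the right. The result of~\cite{vSW} on level statistics becomes unconditional as well. Let $\nu(f)=\ee\langle\delta_0,f(H)\delta_0\rangle$ be the density of states measure. It has a bounded density, which we also denote by $\nu$.

\begin{theorem}[Poisson statistics]\label{thm:poisson}
If $E$ is a Lebesgue point of $\nu$, then the point processes $\mu_n=\sum_{\lambda\in\sigma(H_n)}\delta_{2^n(\lambda-E)}$ converge in distribution to a Poisson process with intensity $\nu(E)$.
\end{theorem}

Our last result concerns~\eqref{eq:NC} itself, which was conjectured in~\cite{vSW} to hold for all $c>0$ at energies in the spectrum. Let $\Sigma$ be the almost sure spectrum of $H$. Let $\mathcal U$ be the set of points near which $\varrho$ is essentially bounded below by a positive constant.

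\begin{theorem}[Renormalized densities]\label{thm:NC}
Suppose $\Delta\neq0$.
\begin{enumerate}[i.]
\item There is an open set $\Omega\supset\mathcal U+\sigma(\Delta)$ with closure $\Sigma$ such that, for every compact $I\subset\Omega$,
\[
\sup_{E\in I}\|\varrho^E_n\|_\infty=\mathcal O(n^2).
\]
\item If $\varrho=1_{[0,1]}$ and $p_r=\epsilon2^{-cr}$, then $0\in\Sigma$ and $\|\varrho_n^0\|_\infty\ge C^{-1}2^{n/2}$. Hence~\eqref{eq:NC} fails at $E=0$ whenever $d_s\ge4$.
\end{enumerate}
\end{theorem}

Thus, for every $c>0$, \eqref{eq:NC} holds on all bounded intervals for Gaussian disorder, and in the spectrum away from finitely many band edges for uniform disorder. The second part shows that Theorem~\ref{thm:EC} cannot be obtained by verifying~\eqref{eq:NC}. The proof is given in Appendix~\ref{density}.

We close this section with an outline of the argument and its relation to earlier work. Section~\ref{wegner} bounds the averaged spectral measure of an arbitrary vector when the single-site density is comparable to $P$. Section~\ref{flow} shows that at each fixed energy either the flow reaches this class of densities, or a certain Herglotz function is free of poles, which permits a comparison with that class. In both cases $\varrho_n^E$ has little mass near the origin. A stability estimate for $T_p$ and compactness then bound $\varrho^E_n$ on a shrinking neighborhood of the origin, uniformly in $n$ and $E$. This local bound replaces~\eqref{eq:NC} in Sections~\ref{localization} and~\ref{poisson}. Because of the compactness step our constants are not explicit. We do not treat singular distributions or sequences $(p_r)$ which are merely summable.

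The interpretation of $\varrho_n^E$ in Section~\ref{flow}, the comparison with Cauchy variables near the two arguments of the Green function, and the scheme of Section~\ref{poisson} are taken from~\cite{vSW}. Poisson statistics for $d_s<1$ go back to~\cite{K3}. Trading Cauchy variables for an imaginary potential is Lloyd's device~\cite{Lloyd}; see~\cite{AW2} for its connection with Herglotz functions and~\cite{BO} for a recent application to perturbed Cauchy laws. Splitting off a convenient component of the single-site law is also a familiar technique~\cite{AGKW,JS1}. Resolvent bounds for arbitrary vectors are known when the disorder is a full Gaussian matrix~\cite{APSSS}, whereas ours is diagonal. Finally, for power-law hopping $|x-y|^{-a}$ on $\mathbb Z$, Jiang and Shi recently proved pure point spectrum at all strengths of uniform disorder if $a>3/2$~\cite{JS1}, and at strong disorder if $a>1$~\cite{JS2}. The hierarchical model corresponds to $a=1+c$, and our results show that $a=3/2$ is no threshold for localization in it.

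\section{A Wegner Estimate for Extended Vectors}\label{wegner}

The result of this section does not use the hierarchical structure. It rests on two elementary facts. The first is Lloyd's formula $\int f(v)P(v)\,dv=f(-i)$, valid when $f$ is bounded and continuous in the closed lower half-plane and holomorphic in its interior. The second is the bound
\begin{equation}\label{eq:log}
\int_\rr\frac{dv}{|v+i|\,|v-\gamma|}\le C\Big(1+\log_+\frac1{\im\gamma}\Big)\qquad(\gamma\in\cp).
\end{equation}
Indeed, the region $|v-\re\gamma|\le1$ contributes at most $2\arsinh(1/\im\gamma)$, and the rest is bounded by the Cauchy--Schwarz inequality.

\begin{theorem}\label{thm:wegner}
Let $A$ be a real symmetric $N\times N$ matrix and $\varphi\in\rr^N$ a unit vector. Let $V$ be diagonal with independent entries whose density $\rho$ satisfies $\kappa P\le\rho\le\kappa'P$ with $\kappa>0$. Then, with a universal constant $C$,
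\begin{equation}\label{eq:wegner}
\sup_{z\in\cp}\ee\im\langle\varphi,(A+V-z)^{-1}\varphi\rangle\le C\,\frac{\kappa'^2}{\kappa}\log^2(eN).
\end{equation}
Moreover, $\langle\varphi,(A+V)^{-1}\varphi\rangle^{-1}$ has a density bounded by the right side of~\eqref{eq:wegner}.
\end{theorem}

\begin{proof}
Fix $z$ and denote the expectation by $S<\infty$. Let $W$ be diagonal with independent entries of law $\kappa\,\delta_{-i}+(\rho-\kappa P)(v)\,dv$, and set
\[
u=(A+W-z)^{-1}\varphi,\qquad Z=\langle\varphi,u\rangle .
\]
Lloyd's formula, applied in each variable, gives $S=\ee\im Z$. Let $u_x^\circ$ and $Z_x^\circ$ be the values taken by $u_x$ and $Z$ when $W_x$ is replaced by $-i$. They are independent of $W_x$. Since $\im Z=\sum_x(\im z-\im W_x)|u_x|^2$, we obtain
\begin{equation}\label{eq:ward}
\sum_x\ee|u_x^\circ|^2\le S/\kappa,\qquad\ee\im Z_x^\circ\le S/\kappa\quad\text{for every }x.
\end{equation}
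We will bound $S=\sum_x\varphi_x\,\ee\im u_x$ by the square roots of these quantities.

Fix $x$. Let $\hat G$ be the inverse of the matrix obtained from $A+W-z$ by deleting row and column $x$. Let $h$ and $\hat\varphi$ be the $x$-th column of $A$ and the vector $\varphi$, both with entry $x$ deleted. By the Schur complement formula,
\[
u_x=\frac{\zeta}{W_x-\gamma},\qquad Z=\hat Z+\frac{\zeta^2}{W_x-\gamma},
\]
where
\[
\gamma=z-A_{xx}+\langle h,\hat Gh\rangle,\qquad\zeta=\varphi_x-\langle h,\hat G\hat\varphi\rangle,\qquad\hat Z=\langle\hat\varphi,\hat G\hat\varphi\rangle .
\]
In particular $|u_x^\circ|=|\zeta|/|\gamma+i|$. The matrix $\hat G$ is complex symmetric, so its entrywise imaginary part equals $(\hat G-\hat G^*)/2i\ge0$. Hence $y:=\im\gamma>0$ and $|\im\zeta|^2\le y\im\hat Z$. Since $|\gamma+i|\ge1$, we also have $\im\hat Z\le\im Z_x^\circ+|\zeta|^2$. Therefore
\begin{equation}\label{eq:imzeta}
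\frac{|\im\zeta|}{|\gamma+i|}\le\min\Big\{|u_x^\circ|,\ \sqrt y\,\big(\sqrt{\im Z_x^\circ}+|u_x^\circ|\big)\Big\}.
\end{equation}
The average of $u_x$ over $W_x$ alone is $\mathbb E_xu_x=\zeta\int\rho(v)(v-\gamma)^{-1}dv$, again by Lloyd's formula. Thus
\begin{align*}
|\mathbb E_x\im u_x|&\le\kappa'|\zeta|\int\im\frac1{v-\gamma}\,P(v)\,dv+\kappa'|\im\zeta|\int\frac{P(v)\,dv}{|v-\gamma|}\\
&\le\kappa'|u_x^\circ|+C\kappa'\,\frac{|\im\zeta|}{|\gamma+i|}\Big(1+\log_+\frac1y\Big),
\end{align*}
where we used $|\gamma+i|\le|v-\gamma|+|v+i|$ and~\eqref{eq:log}. If $y\ge N^{-2}$, we insert the first bound of~\eqref{eq:imzeta}. Otherwise we insert the second and use $\sqrt y\,(1+\log(1/y))\le Cy^{1/4}\le CN^{-1/2}$. In either case
\[
|\mathbb E_x\im u_x|\le C\kappa'\Big(\log(eN)\,|u_x^\circ|+N^{-1/2}\sqrt{\im Z_x^\circ}\Big).
\]
We multiply by $|\varphi_x|$, sum over $x$, and apply the Cauchy--Schwarz inequality with~\eqref{eq:ward}. This yields $S\le C\kappa'\log(eN)\sqrt{S/\kappa}$, which is~\eqref{eq:wegner}.

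For the last claim let $\Phi(z)=\langle\varphi,(A+V-z)^{-1}\varphi\rangle^{-1}$. Almost surely $\Phi(i\eta)\to\Phi(0)\in\rr$ as $\eta\downarrow0$, because $\Phi(0)^{-1}$ is a nonzero rational function of $V$. If $A$ is replaced by $A+t|\varphi\rangle\langle\varphi|$ with $t\in\rr$, the expectation in~\eqref{eq:wegner} at $z=i\eta$ becomes
\[
\ee\im\,(\Phi(i\eta)+t)^{-1}=\pi\,\ee P_{-\Phi(i\eta)}(t),
\]
while the right side is unchanged. We integrate against a non-negative $f\in C_c(\rr)$ and let $\eta\downarrow0$. This bounds $\pi\,\ee f(-\Phi(0))$ by $\|f\|_1$ times the right side of~\eqref{eq:wegner}.
\end{proof}

\section{The Renormalization Flow}\label{flow}

Let $\varphi_n=2^{-n/2}1_{B_n}$ and $\Pi_n=|\varphi_n\rangle\langle\varphi_n|$, and let $K_n=\sum_{r\le n}p_rE_r+V$ on $\ell^2(B_n)$. With a prime denoting an independent copy,
\begin{equation}\label{eq:K}
K_{n+1}=K_n\oplus K_n'+p_{n+1}\Pi_{n+1},\qquad H_n=K_n+\alpha_n\Pi_n,
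\end{equation}
where $\alpha_n=\sum_{r>n}2^{n-r}p_r$ satisfies $|\alpha_n|\le b_n$. For real $E$ put
\[
X_n(E)=\langle\varphi_n,(K_n-E)^{-1}\varphi_n\rangle,\qquad\Phi_n(E)=1/X_n(E).
\]
The rank-one perturbation formula gives
\begin{equation}\label{eq:flow}
\Phi_{n+1}=\frac2{X_n+X_n'}+p_{n+1},\qquad\Phi_0=V_0-E,
\end{equation}
so $\Phi_n(E)$ has density $\varrho_n^E$, as observed in~\cite[Cor.~3.4]{vSW}. Starting the recursion at a level $m\le n$ shows that
\begin{equation}\label{eq:restart}
X_n(E)\overset{d}{=}\Big\langle\varphi_{n-m},\Big(\sum_{r\le n-m}p_{m+r}E_r+W\Big)^{-1}\varphi_{n-m}\Big\rangle,
\end{equation}
where $W$ is a potential on $B_{n-m}$ with independent values of density $\varrho_m^E$.

The Cauchy family is preserved by real M\"obius maps and by independent sums, and $T_pP_z=P_{z+p}$. Any two of its members are comparable, locally uniformly in the parameters. In particular,
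\begin{equation}\label{eq:upper}
\varrho_m^E\le C_\varrho^{2^m}P_{i-E+\lambda_m}\le C_{m,E}\,P
\end{equation}
with $C_{m,E}$ locally bounded in $E$. As $P$ is invariant under $v\mapsto1/v$, the density of $X_m$ is also at most $C_{m,E}P$. A matching lower bound appears one step after the density becomes positive near the origin.

\begin{lemma}\label{lem:spread}
Suppose $\varrho_m^E\ge\delta$ almost everywhere on $[-\delta,\delta]$ for some $\delta>0$. Then $\|\varrho_n^E\|_\infty\le C'(n+1)^2$ for all $n$, where $C'$ depends only on the model, on $m$ and $\delta$, and on an upper bound for $|E|$.
\end{lemma}

\begin{proof}
The density of $X_m$ is at least $\delta x^{-2}$ for $|x|\ge1/\delta$. The density of $X_m+X_m'$ at $y$ is therefore at least
\[
\int_{1/\delta}^{2/\delta}\frac{\delta}{s^2}\,\frac{\delta}{(|y|+s)^2}\,ds\ge\kappa_\delta P(y)
\]
with $\kappa_\delta>0$. By~\eqref{eq:flow} and~\eqref{eq:upper}, $\varrho^E_{m+1}$ is comparable to $P$. For $n>m$ the claim follows from Theorem~\ref{thm:wegner} and~\eqref{eq:restart} at level $m+1$. For $n\le m$ it follows from~\eqref{eq:upper}.
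\end{proof}

At a spectral edge the hypothesis of this lemma may fail for every $m$. The tail bound implied by its conclusion nevertheless holds at all energies.

\begin{proposition}\label{prop:pointwise}
For each $E\in\rr$ there is $C_E<\infty$ such that
\[
\pp(|X_n(E)|>L)\le C_E\,(n+1)^2/L\qquad(n\ge0,\ L>0).
\]
\end{proposition}

\begin{proof}
We drop $E$ from the notation. By Lemma~\ref{lem:spread} we may assume that no $\varrho_n$ is essentially bounded below by a positive constant near $0$. The case $n=0$ is trivial, so let $n\ge1$.

The density of $X_0+X_0'$ is a convolution of two $L^2$ functions and hence continuous. Thus there are $w_0\in\rr$ and $\delta,\ell>0$ with $\varrho_1\ge\delta$ on $[w_0-2\ell,w_0+2\ell]$. Let $J=[w_0-\ell,w_0+\ell]$. We write the right side of~\eqref{eq:restart} with $m=1$ as $F(W)=\langle\varphi,(A+W)^{-1}\varphi\rangle$, and define
\[
\chi_x=1_J(W_x),\qquad h(t)=F(W+t\chi).
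\]
Almost surely $A+W$ is invertible. Then so is $A+W+t\chi$ for $\im t<0$, since a null vector would be annihilated by $\chi$. The rational function $h$ is real on the real axis and has $\im h\ge0$ in the lower half-plane. Hence
\begin{equation}\label{eq:herglotz}
h(t)=h_0-h_1t+\sum_k\frac{c_k}{t-t_k}\qquad\text{with }h_0,t_k\in\rr,\quad h_1\ge0,\quad c_k>0 .
\end{equation}

We claim that almost surely no pole $t_k$ lies in $(-\ell,\ell)$. For fixed $|t|<\ell$, the variables $W_x+t\chi_x$ are independent with density
\[
\varrho_11_{J^c}+(\varrho_11_J)(\cdot-t)\le\big(1+\|\varrho_1\|_\infty/\delta\big)\varrho_1 .
\]
By Fubini's theorem there is thus $C_n<\infty$ such that, for all intervals $B$,
\begin{equation}\label{eq:sweep}
\ee\big|\{t\in(-\ell,\ell)\,|\,1/h(t)\in B\}\big|\le C_n\int_B\varrho_n(u)\,du .
\end{equation}
A pole of $h$ is a simple zero of $1/h$. If there is one in $(-\ell,\ell)$, then for some integer $l$ the Lebesgue measure in~\eqref{eq:sweep} is at least $|B|/l$ for all intervals $B\subset[-1/l,1/l]$. If this occurred with positive probability, it would do so for a fixed $l$. Then~\eqref{eq:sweep} would bound $\varrho_n$ from below near $0$, contrary to our assumption. This proves the claim.

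Let $Z=h(-i\ell)$. From~\eqref{eq:herglotz} and $|t_k|\ge\ell$ we get
\[
|h(0)-\re Z|\le\sum_k\frac{c_k\,\ell^2}{|t_k|(t_k^2+\ell^2)}\le\sum_k\frac{c_k\,\ell}{t_k^2+\ell^2}\le\im Z,
\]
and so $|F(W)|\le2|Z|$ almost surely.

Finally, let $\widetilde W_x=W_x+\ell\chi_x\omega_x$, where the $\omega_x$ have density $P$ and are independent of each other and of $W$. For $s\ge0$ and $\eta>0$, Lloyd's formula gives
\[
\ee\big[e^{isF(\widetilde W-i\eta)}\,\big|\,W\big]=e^{isF(W-i\ell\chi-i\eta)} .
\]
Letting $\eta\downarrow0$ shows that the conditional law of $F(\widetilde W)$ is $P_Z$, or the point mass at $Z$ if $Z$ is real. This law gives mass at least $1/2$ to $\{|x|\ge|Z|\}$. Therefore
\[
\pp(|X_n|>L)\le\pp(|Z|>L/2)\le2\,\pp\big(|F(\widetilde W)|>L/2\big).
\]
The $\widetilde W_x$ are independent with density $\varrho_11_{J^c}+(\varrho_11_J)*P_{i\ell}$, which is comparable to $P$ and does not depend on $n$. Theorem~\ref{thm:wegner} bounds the last probability by $C_E(n+1)^2/L$.
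\end{proof}

This argument gives no control on the dependence of $C_E$ on $E$. To obtain uniformity, we follow the density on the windows $[-a_n,a_n]$, where
\[
a_n=2b_n+(n+1)^{-\beta}.
\]
By~\eqref{eq:poly},
\begin{equation}\label{eq:an}
(n+1)^{-\beta}\le a_n\le C(n+1)^{-\beta},\qquad a_{n+1}+|p_{n+1}|\le a_n,\qquad\sum_n\frac{|p_n|}{a_n}<\infty .
\end{equation}
The two quantities
\[
D_n(E)=\operatorname*{ess\,sup}_{|u|\le a_n}\varrho_n^E(u),\qquad M_n(E)=\ee\min\{|X_n(E)|,1/a_n\}
\]
satisfy a closed system of inequalities.

\begin{lemma}\label{lem:step}
For all $n\ge0$ and $E\in\rr$,
\[
D_{n+1}\le(1+3a_nM_n)D_n,\qquad M_{n+1}\le\Big(1+\frac{|p_{n+1}|}{a_{n+1}}\Big)(M_n+CD_n).
\]
\end{lemma}

\begin{proof}
The density $\xi$ of $X_n$ obeys $\xi(x)\le D_nx^{-2}$ for $|x|\ge1/a_n$. By symmetry, the density of $\bar X=(X_n+X_n')/2$ at $y\ge1/a_n$ equals
\[
4\int_{x\le y}\xi(2y-x)\xi(x)\,dx\le\frac{D_n}{y^2}\int_{x\le y}\Big(1-\frac x{2y}\Big)^{-2}\xi(x)\,dx\le\frac{D_n}{y^2}\,(1+3a_nM_n).
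\]
The last step uses $(1-s/2)^{-2}\le1+3\max\{s,0\}$ for $s\le1$. The case $y\le-1/a_n$ is analogous. So the density of $1/\bar X$ is at most $(1+3a_nM_n)D_n$ on $[-a_n,a_n]$, and the first inequality follows from~\eqref{eq:flow} and~\eqref{eq:an}.

For the second, abbreviate $a=a_{n+1}$ and $p=p_{n+1}$. By~\eqref{eq:flow} we have $\max\{|1/\bar X|,a\}\le(1+|p|/a)\max\{|\Phi_{n+1}|,a\}$. Taking reciprocals gives $M_{n+1}\le(1+|p|/a)\,\ee\min\{|\bar X|,1/a\}$. Moreover,
\[
\ee\min\{|\bar X|,1/a\}\le\ee\min\{|X_n|,2/a\}=M_n+\int_{1/a_n}^{2/a}\pp(|X_n|>x)\,dx\le M_n+2D_n\log\frac{2a_n}{a},
\]
and $a_n/a_{n+1}$ is bounded by~\eqref{eq:an}.
\end{proof}

The following theorem is our substitute for~\eqref{eq:NC}. We write $\jE=(1+E^2)^{1/2}$.

\begin{theorem}\label{thm:uniform}
For all $n\ge0$, $E\in\rr$ and $L>0$,
\[
D_n(E)\le C\jE^{-2},\qquad M_n(E)\le C(n+1),\qquad\pp(|X_n(E)|\ge L)\le C(n+1)/L .
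\]
\end{theorem}

\begin{proof}
Let $R_n(E)=\prod_{j<n}(1+3a_jM_j(E))$, which is at least $1$ and increasing in $n$. Iterating Lemma~\ref{lem:step}, and using~\eqref{eq:rho}, \eqref{eq:an} and $M_0\le1$, we find
\begin{equation}\label{eq:R}
D_n\le D_0R_n\le C\jE^{-2}R_n,\qquad M_n\le C(n+1)R_n .
\end{equation}
Consequently,
\[
0\le\frac1{R_n}-\frac1{R_{n+1}}=\frac{3a_nM_n}{R_{n+1}}\le C(n+1)a_n .
\]
The right side is summable, so $1/R_n$ converges uniformly in $E$.

A fixed energy is almost surely not an eigenvalue of $K_j$. By dominated convergence, each $M_j$ is therefore continuous on $\rr$, and it vanishes at infinity. Hence $\lim_n1/R_n$ is continuous on the compact space $\rr\cup\{\infty\}$ and equals $1$ at $\infty$. For real $E$, Proposition~\ref{prop:pointwise} gives $M_n(E)\le C_E'(n+1)^2\log(n+2)$. Since $\beta>3$, this implies $\sum_na_nM_n(E)<\infty$, so the limit is positive at $E$. It is thus bounded away from zero, which means that $\sup_{n,E}R_n(E)<\infty$.

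The first two claims now follow from~\eqref{eq:R}. The probability in the third is at most $M_n/L$ if $L\le1/a_n$, and at most $2D_n/L$ otherwise.
\end{proof}

\section{Proof of Localization}\label{localization}

The use of fractional moments would cost a small part of the exponent in~\eqref{eq:ECexp}. We work instead with the first moment of a Green function whose two arguments carry the imaginary potential $-i$. The function $\Lambda$ is increasing and concave, and $\Lambda(st)\le2\Lambda(s)\Lambda(t)$.

\begin{lemma}\label{lem:twosite}
Let $n<\infty$ and $k\in B_n\setminus\{0\}$. Let $\hat H_n$ be obtained from $H_n$ by setting $V_0=V_k=-i$. Then, for every Borel set $I$,
\[
\ee Q_n(0,k;I)\le C\int_I\Lambda\big(\ee|\langle\delta_k,(\hat H_n-E)^{-1}\delta_0\rangle|\big)\,dE .
\]
\end{lemma}

\begin{proof}
We begin with a standard change of variables (cf.~\cite{KS} and~\cite[Ch.~7]{AW}). The Schur complement formula gives
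\[
\langle\delta_k,(H_n-z)^{-1}\delta_0\rangle=\frac{\xi(z)}{V_0-\gamma(z)}
\]
with rational functions $\xi,\gamma$ which do not depend on $V_0$. Here $\gamma'\ge1$ on the real axis, and the poles of $\xi$ are simple and are also poles of $\gamma$. Adding up the absolute values of the residues, we see that $Q_n(0,k;I)$ is the sum of $|\xi(\lambda)|/\gamma'(\lambda)$ over the solutions $\lambda\in I$ of $\gamma(\lambda)=V_0$. Its average over $V_0$ is $\int_I\varrho(\gamma(E))|\xi(E)|\,dE$.

For all but finitely many $E$, the Schur complement of $H_n-E$ on $\{0,k\}$ has the form
\begin{equation}\label{eq:2by2}
\begin{pmatrix}V_0-u_0&-t\\-t&V_k-u_k\end{pmatrix}
\end{equation}
with real $u_0,u_k,t$ which do not depend on $V_0,V_k$. Thus $\xi(E)=t/(V_k-u_k)$ and $\gamma(E)=v(V_k)$, where $v(w)=u_0+t^2/(w-u_k)$. It follows that
\begin{equation}\label{eq:exact}
\ee Q_n(0,k;I)=\int_I\ee\Big[\int\varrho(v(w))\,\varrho(w)\,\frac{|t|}{|w-u_k|}\,dw\Big]dE .
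\end{equation}

Suppose $t\ne0$ and set $\zeta=u_k-t^2/(u_0+i)\in\cp$. Direct computations show that $P(v(w))|v'(w)|=P_\zeta(w)$ and
\[
\tau:=|\langle\delta_k,(\hat H_n-E)^{-1}\delta_0\rangle|=\frac{|t|}{|(u_0+i)(u_k+i)-t^2|}=\frac{\sqrt{\im\zeta}}{|\zeta+i|}.
\]
Since $\varrho\le C\sqrt P$ and $|t|/|w-u_k|=|v'(w)|^{1/2}$, the inner integral in~\eqref{eq:exact} is at most $C\int\sqrt{P_\zeta P}$. Both this integral and $\tau$ are unchanged when an automorphism of $\cp$ fixing $i$ is applied to $\zeta$. We may therefore take $\zeta=iy$ with $0<y\le1$, in which case $\tau\ge\sqrt y/2$. By~\eqref{eq:log},
\[
\int\sqrt{P_{iy}(w)P(w)}\,dw\le C\sqrt y\,\Big(1+\log\frac1y\Big)\le C\Lambda(\tau).
\]
The lemma follows from Jensen's inequality.
\end{proof}

We estimate the Green function by passing a boundary term $\sigma\Pi_j$ with $\im\sigma\le0$ from one scale to the next. Fix $E\in\rr$, and let $\hat K_j$ denote $K_j$ with the potential set to $-i$ at some prescribed sites. The matrix $\hat K_j+\sigma\Pi_j-E$ is almost surely invertible. Indeed, a null vector is annihilated by the imaginary part of this matrix, so it is also a null vector of $K_j+(\re\sigma)\Pi_j-E$.

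As in~\eqref{eq:K}, we have $\hat K_{j+1}+\sigma\Pi_{j+1}=\hat K_j\oplus\hat K_j'+q\Pi_{j+1}$ with $q=\sigma+p_{j+1}$, where $\hat K_j'$ acts on $B_{j+1}\setminus B_j$. Let $\mathcal G=(\hat K_j\oplus\hat K_j'-E)^{-1}$ and
\[
x_j=\langle\varphi_j,(\hat K_j-E)^{-1}\varphi_j\rangle,\qquad Y_j=\langle\varphi_j,(\hat K_j'-E)^{-1}\varphi_j\rangle .
\]
Both numbers have non-negative imaginary part. The rank-one formula reads
\begin{equation}\label{eq:rankone}
(\hat K_{j+1}+\sigma\Pi_{j+1}-E)^{-1}=\mathcal G-\frac{q}{1+q(x_j+Y_j)/2}\,\mathcal G\,\Pi_{j+1}\,\mathcal G .
\end{equation}
Its compression to $B_j$ equals
\begin{equation}\label{eq:down}
(\hat K_j+\sigma'\Pi_j-E)^{-1},\qquad\sigma'=\frac q{2+qY_j},\quad\im\sigma'\le0 .
\end{equation}
Suppose that $|q|\le a_j$ and that no site of $B_{j+1}\setminus B_j$ has been modified. Then $Y_j$ is a copy of $X_j(E)$ which is independent of $\hat K_j$. We call $Y_j$ \emph{resonant} if $|2+qY_j|<1$. Otherwise $|\sigma'|\le|q|$. Resonant values exist only if $q\neq0$, and they have modulus greater than $1/|q|\ge1/a_j$. Hence:
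\begin{equation}\label{eq:res}
\begin{gathered}
\text{the resonant values form an interval of length at most }2/|q|,\\
\text{on which the density of }Y_j\text{ is at most }D_j|q|^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:one}
Let $\hat K_j$ be $K_j$ with $V_0=-i$, and let $g_j(\sigma)=\langle\delta_0,(\hat K_j+\sigma\Pi_j-E)^{-1}1_{B_j}\rangle$. Then, for all $j\ge0$,
\[
f_j:=\sup\big\{\ee|g_j(\sigma)|\;\big|\;\im\sigma\le0,\ |\sigma|\le2b_j\big\}\le C\jE^{-1}.
\]
\end{lemma}

\begin{proof}
Since $g_0(\sigma)=(\sigma-i-E)^{-1}$, the bound holds for $j=0$. Let $|\sigma|\le2b_{j+1}$, so that $|q|\le2b_j\le a_j$, and write $g_j=g_j(0)$. By~\eqref{eq:rankone} and the identity $g_j(\sigma')=g_j/(1+\sigma'x_j)$,
\begin{equation}\label{eq:g}
g_{j+1}(\sigma)=\frac{g_j}{1+q(x_j+Y_j)/2}=\frac{2}{2+qY_j}\,g_j(\sigma').
\end{equation}
If $Y_j$ is not resonant, then $|2/(2+qY_j)|\le1+\min\{1,a_j|Y_j|\}$. Conditioning on $Y_j$ shows that this event contributes at most $(1+a_jM_j)f_j$ to $\ee|g_{j+1}(\sigma)|$.

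On the resonant event we integrate over $Y_j$ first. The resolvent identity gives $\im x_j=2^{-j}|g_j|^2$, and $\im(2/q)\ge0$. By~\eqref{eq:res}, the contribution of this event is at most
\[
2D_j|q|\;\ee\Big[|g_j|\int_{|2+qy|<1}\frac{dy}{|y+x_j+2/q|}\Big]\le4D_j|q|\;\ee\Big[|g_j|\arsinh\frac{2^j}{|q|\,|g_j|^2}\Big].
\]
The right side increases with $|q|$, so we may replace $|q|$ by $a_j$. For $s,T>0$ we have
\[
s\arsinh(T/s^2)\le s\log(1+2T)+s\log(1+s^{-2})\le s\log(1+2T)+1 .
\]
We apply this with $s=\jE|g_j|$ and $T=2^j\jE^2/a_j$. By Theorem~\ref{thm:uniform}, the quantities $M_j$, $D_j$ and $D_j\log(1+2T)$ are all at most $C(j+1)$. Altogether,
\[
1+\jE f_{j+1}\le\big(1+C(j+1)a_j\big)\big(1+\jE f_j\big),
\]
and the claim follows from $\sum_j(j+1)a_j<\infty$.
\end{proof}

\begin{proposition}\label{prop:green}
If $1\le r=d(0,k)\le n<\infty$, then for all $E\in\rr$
\[
\ee|\langle\delta_k,(\hat H_n-E)^{-1}\delta_0\rangle|\le C\,\theta_r\jE^{-2}.
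\]
\end{proposition}

\begin{proof}
If $\theta_r=0$, the two sites are decoupled and there is nothing to prove. For $j\ge r$, let $\hat K_j$ be $K_j$ with $V_0=V_k=-i$, and set
\[
G_j(\sigma)=\langle\delta_k,(\hat K_j+\sigma\Pi_j-E)^{-1}\delta_0\rangle,\qquad\Gamma_j=\sup\big\{\ee|G_j(\sigma)|\;\big|\;\im\sigma\le0,\ |\sigma|\le b_j\big\}.
\]
In view of~\eqref{eq:K}, it suffices to bound $\Gamma_n$. For any $\sigma$ with $\im\sigma\le0$, the vector $u=(\hat K_j+\sigma\Pi_j-E)^{-1}\delta_0$ satisfies $|u(0)|^2+|u(k)|^2\le\im u(0)\le|u(0)|$. Hence $|G_j(\sigma)|\le1/2$.

We first treat $j=r$. The sites $0$ and $k$ lie in different halves of $B_r$. So~\eqref{eq:rankone} gives
\begin{equation}\label{eq:base}
G_r(\sigma)=-2^{-r}\,\frac{q\,g\,g'}{1+q(x+x')/2},\qquad q=\sigma+p_r,\quad|q|\le b_{r-1},
\end{equation}
where $(g,x)$ and $(g',x')$ are independent copies of the pair $(g_{r-1},x_{r-1})$ from Lemma~\ref{lem:one}. The denominator equals $w+w'-1$ with $w=1+qx/2$ and $w'=1+qx'/2$. If $|w'|\ge1/3$, then as in~\eqref{eq:g}
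\[
\frac g{w+w'-1}=\frac{g_{r-1}(\sigma')}{w'},\qquad\sigma'=\frac q{2w'},\quad\im\sigma'\le0,\quad|\sigma'|\le2b_{r-1}.
\]
Conditioning on $(g',x')$, we see that this event contributes at most $3f_{r-1}^2$ to $\ee|gg'/(w+w'-1)|$. The same holds for the event $|w|\ge1/3$. On the remaining event $|w+w'-1|\ge1/3$, which again gives $3f_{r-1}^2$. By Lemma~\ref{lem:one},
\begin{equation}\label{eq:start}
\Gamma_r\le C\theta,\qquad\theta:=\theta_r\jE^{-2}.
\end{equation}

Now let $j\ge r$ and $|\sigma|\le b_{j+1}$, so that $|q|\le b_j$. By~\eqref{eq:down}, $G_{j+1}(\sigma)=G_j(\sigma')$, and the non-resonant event contributes at most $\Gamma_j$. On the resonant event, $\zeta=1/\sigma'=Y_j+2/q$ satisfies $|\zeta|<1/|q|$. The rank-one formula shows that $(\zeta+x_j)(G_j(0)-G_j(1/\zeta))$ does not depend on $\zeta$. With $\zeta_0=i/|q|$ we thus have
\[
G_j(1/\zeta)-G_j(1/\zeta_0)=\big(G_j(0)-G_j(1/\zeta_0)\big)\,\frac{\zeta-\zeta_0}{\zeta+x_j}.
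\]
The variable $U=|G_j(0)|+|G_j(-i|q|)|$ is independent of $Y_j$ and has mean at most $2\Gamma_j$. Since $|G_j|\le1/2$,
\[
|G_j(1/\zeta)|\le U+\min\Big\{1,\frac{2U}{|q|\,|Y_j+2/q+x_j|}\Big\}.
\]
We integrate over $Y_j$ using~\eqref{eq:res}. The resonant contribution is at most
\[
D_j|q|\;\ee\Big[2U+\int_{-1}^1\min\{1,2U/|s|\}\,ds\Big]\le CD_jb_j\,\ee\Lambda(U)\le CD_jb_j\Lambda(\Gamma_j).
\]
For $\widetilde\Gamma_j=\max\{\Gamma_j,\theta\}$ this gives
\[
\widetilde\Gamma_{j+1}\le\big(1+CD_jb_j\log(e+1/\theta)\big)\widetilde\Gamma_j .
\]
The logarithm is at most $\log(e+\jE^2)+\log(e+2^r)+\log(e+1/b_{r-1})$. We have $D_j\le C\jE^{-2}$, $r\le j$, and $b_j\log(e+1/b_{r-1})\le\Lambda(b_j)\le\Lambda(a_j)$. The prefactor is therefore at most $1+C(j+1)a_j$. The product of these numbers converges, so $\Gamma_n\le C\theta$ by~\eqref{eq:start}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EC}]
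Let $n<\infty$. The isometries of $B_n$ act transitively and preserve the law of $H_n$, so we may take $j=0$. With $r=d(0,k)$, Lemma~\ref{lem:twosite} and Proposition~\ref{prop:green} yield
\[
\ee Q_n(0,k;I)\le C\Lambda(\theta_r)\int_I\Lambda(\jE^{-2})\,dE .
\]
The integrand is bounded and integrable on $\rr$, which proves~\eqref{eq:EC}. Since $H_n\to H$ in the strong resolvent sense, $Q_\infty(j,k;I)\le\liminf_nQ_n(j,k;I)$ for open $I$. Fatou's lemma and outer regularity then give~\eqref{eq:EC} for $n=\infty$.

Under~\eqref{eq:exp} we have $\theta_r\le C2^{-(1+c)r}$, which gives~\eqref{eq:ECexp}. In general, $2^r\Lambda(\theta_r)\le Cra_{r-1}$ is summable. There are $2^{r-1}$ sites at distance $r$ from $j$, and spectral averaging~\cite{AW} gives $\ee Q_n(j,j;I)\le\min\{\|\varrho\|_\infty|I|,1\}$. Both versions of~\eqref{eq:ECsum} follow.
\end{proof}

In the next proof and in Section~\ref{poisson} we use Minami's estimate~\cite{Minami,CGK}. For a fixed self-adjoint $N\times N$ matrix plus an independent potential with density $\varrho$, it states that the number $\mathcal N$ of eigenvalues in an interval $J$ satisfies
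\begin{equation}\label{eq:minami}
\ee\mathcal N(\mathcal N-1)\le\big(\pi\|\varrho\|_\infty N|J|\big)^2 .
\end{equation}
In particular, the spectrum is almost surely simple.

\begin{proof}[Proof of Corollary~\ref{cor:IPR}]
H\"older's inequality gives $1\le\|\psi\|_1^2\|\psi\|_4^4$ for a unit vector $\psi$. As the spectrum of $H_n$ is simple,
\[
\ee\sum_{\lambda\in\sigma(H_n)\cap I}\|\psi_\lambda\|_4^{-4}\le\ee\sum_{\lambda\in\sigma(H_n)\cap I}\|\psi_\lambda\|_1^2=\sum_{j,k\in B_n}\ee Q_n(j,k;I)\le C2^n|I| .
\]
Take $I=[E-2^{-n}W,E+2^{-n}W]$ and apply Markov's inequality.
\end{proof}

\section{Proof of Poisson Statistics}\label{poisson}

Following~\cite[Sec.~5]{vSW}, we compare $H_n$ with the operator $K_{n,m}=\sum_{r\le m}p_rE_r+V$ on $\ell^2(B_n)$, which is a direct sum of $2^{n-m}$ independent copies of $K_m$. The only new input is Theorem~\ref{thm:uniform}. Let $\varepsilon_m=\sum_{l>m}l|p_l|$, which tends to zero.

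\begin{lemma}\label{lem:trace}
For real $f\in C_c^1(\rr)$ and $m\le n$,
\begin{align}
\ee|\tr f(H_n)-\tr f(K_{n,m})|&\le C\,2^{n-m}\varepsilon_m\|f'\|_1,\label{eq:tr1}\\
|2^m\nu(f)-\ee\tr f(K_m)|&\le C\,\varepsilon_m\|f'\|_1 .\label{eq:tr2}
\end{align}
\end{lemma}

\begin{proof}
Let $A$ be a self-adjoint matrix, $\Pi=|\varphi\rangle\langle\varphi|$, $q\in\rr$, and $F(t)=\langle\varphi,(A-t)^{-1}\varphi\rangle$. The eigenvalue counting functions of $A$ and $A+q\Pi$ differ by at most one. They agree at $t\notin\sigma(A)$ if $|qF(t)|<1$, because then $\det(A+sq\Pi-t)=(1+sqF(t))\det(A-t)\ne0$ for $0\le s\le1$. Hence
\[
|\tr f(A+q\Pi)-\tr f(A)|\le\int|f'(t)|\,1\{|qF(t)|\ge1\}\,dt .
\]
We pass from $K_{n,m}$ to $H_n$ by means of~\eqref{eq:K}. At each level $m<l\le n$ there are $2^{n-l}$ perturbations with $q=p_l$ and $F=(X_{l-1}+X_{l-1}')/2$. They are followed by one perturbation with $q=\alpha_n$ and $F=X_n$. By Theorem~\ref{thm:uniform}, the total expected error is at most $C\|f'\|_1\sum_{l>m}2^{n-l}\,l|p_l|$, which proves~\eqref{eq:tr1}.

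By symmetry, $2^{-n}\ee\tr f(H_n)=\ee\langle\delta_0,f(H_n)\delta_0\rangle\to\nu(f)$. Dividing~\eqref{eq:tr1} by $2^{n-m}$ and letting $n\to\infty$ thus gives~\eqref{eq:tr2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $0\le f\in C_c^1(\rr)$ and $h=1-e^{-f}$. It suffices to show that $\ee e^{-\mu_n(f)}\to\exp(-\nu(E)\int h)$. Put $f_n(t)=f(2^n(t-E))$ and define $h_n$ likewise. This rescaling preserves the $L^1$ norm of the derivative. Fix $l\ge1$ and let $m=n-l$. By~\eqref{eq:tr1},
\[
\ee e^{-\mu_n(f)}=\big(\ee e^{-\tr f_n(K_m)}\big)^{2^l}+o(1)\qquad(n\to\infty).
\]
We have $e^{-\tr f_n(K_m)}=\prod_\lambda(1-h_n(\lambda))$, where $\lambda$ runs over the eigenvalues of $K_m$. This product differs from $1-\tr h_n(K_m)$ by at most $\mathcal N(\mathcal N-1)/2$, where $\mathcal N$ counts the eigenvalues in the support of $f_n$. By~\eqref{eq:minami}, the expected difference is $\mathcal O(4^{-l})$ uniformly in $n$. By~\eqref{eq:tr2} and the Lebesgue point property, $\ee\tr h_n(K_m)\to2^{-l}\nu(E)\int h$. Every limit point of $\ee e^{-\mu_n(f)}$ is therefore of the form
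\[
\Big(1-2^{-l}\nu(E)\int h(t)\,dt+\mathcal O(4^{-l})\Big)^{2^l}.
\]
Letting $l\to\infty$ completes the proof.
\end{proof}

\appendix
\section{The Non-Concentration Hypothesis}\label{density}

This appendix contains the proof of Theorem~\ref{thm:NC}. Let $\Omega$ be the set of those $E_0$ for which there exist $m$ and $\delta>0$ such that $\varrho_m^E\ge\delta$ almost everywhere on $[-\delta,\delta]$ whenever $|E-E_0|<\delta$. This set is open, and Lemma~\ref{lem:spread} gives the bound $\mathcal O(n^2)$ on its compact subsets. For the first part of the theorem it remains to locate $\Omega$.

We first show that $\mathcal U+\sigma(\Delta)\subset\Omega$. Since $\mathcal U$ is open, every point of this set can be written as $E_0=v+\lambda_m$ with $v\in\mathcal U$ and $m<\infty$. We choose $m$ such that $\lambda_l\ne\lambda_m$ for $l<m$. For the constant potential $V\equiv v$, the matrix $K_m-E_0$ annihilates $\varphi_m$. It is invertible on $\varphi_m^\perp$, where its eigenvalues are $\lambda_l-\lambda_m$ with $l<m$. Now $\Phi_m$ is the Schur complement of $K_m-E$ on the span of $\varphi_m$. It is therefore a smooth function of $(V,E)$ near this point, where it vanishes and has $\partial\Phi_m/\partial V_0=2^{-m}$. Suppose that $E$ is close to $E_0$ and that the other potential values are close to $v$. Then $V_0\mapsto\Phi_m$ maps a small interval around $v$, with derivative in $(0,2)$, onto an interval containing a fixed neighborhood of $0$. As $\varrho$ is bounded below near $v$, we conclude that $E_0\in\Omega$.

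Next we show that $\Omega\subset\Sigma$. Let $E\in\Omega$ and $\eta>0$. For some $m$ we have $|X_m(E)|>1/\eta$ with positive probability. Hence there are a potential on $B_m$ in the support of the distribution and a unit vector $\psi$ with $\|(K_m-E)\psi\|<\eta$. Almost surely, some ball of radius $m+1$ carries on both of its halves a potential within $\eta$ of this one. The vector $\Psi=2^{-1/2}(\psi\oplus-\psi)$ on that ball is annihilated by $E_r$ for all $r>m$. Thus $\|(H-E)\Psi\|\le2\eta$, and $E\in\Sigma$.

To see that $\Omega$ is dense in $\Sigma$, let $J$ be an open interval disjoint from $\Omega$, and let $m$ be such that $p_m\ne0$. The density $\xi^E$ of $X_{m-1}(E)$ is the image of a product of translates $\varrho(\cdot+E)$ under a fixed map, so it depends continuously on $E$ in $L^1$. By~\eqref{eq:upper} it does so in $L^2$ as well. Therefore
\[
\varrho_m^E(u)=\frac2{(u-p_m)^2}\,(\xi^E*\xi^E)\Big(\frac2{u-p_m}\Big)
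\]
is jointly continuous in $(E,u)$ for $u\ne p_m$. It follows that $\varrho_m^E(0)=0$ for $E\in J$, and that for compact intervals $J'\subset J$
\[
\lim_{L\to\infty}\ee\Big[L\,\big|\{E\in J'\,|\,|X_m(E)|>L\}\big|\Big]=2\int_{J'}\varrho_m^E(0)\,dE=0 .
\]
If $X_m$ has a pole in the interior of $J'$, the quantity in square brackets has a positive lower limit. By Fatou's lemma, $X_m$ almost surely has no pole in $J$. The vector $\varphi_m$ is almost surely cyclic for $K_{m-1}\oplus K_{m-1}'$ by~\cite[Lemma 5.2]{vSW}, and hence also for $K_m$. So $K_m$ almost surely has no eigenvalue in $J$. The operator $H$ differs from a direct sum of copies of $K_m$ by at most $b_m$ in norm, and $\inf\{b_m\,|\,p_m\ne0\}=0$. Thus $J\cap\Sigma=\emptyset$, which completes the first part.

For the second part, let $\varrho=1_{[0,1]}$ and $p_r=\epsilon2^{-cr}$. Since $(0,1)\subset\Omega$, we have $0\in\Sigma$. At $E=0$, the recursion~\eqref{eq:flow} gives $\Phi_n\in[\lambda_n,\lambda_n+1]$, so that $(1+\lambda_\infty)^{-1}\le X_n\le p_1^{-1}$ for $n\ge1$. The variable $X_{n+1}$ is the image of $(X_n+X_n')/2$ under $x\mapsto x/(1+p_{n+1}x)$, which is $1$-Lipschitz on $[0,\infty)$. Hence $\operatorname{Var}X_{n+1}\le\frac12\operatorname{Var}X_n$, and $\operatorname{Var}\Phi_n\le C2^{-n}$. By Chebyshev's inequality, half of the mass of $\varrho_n^0$ lies in an interval of length $C2^{-n/2}$. This proves that $\|\varrho_n^0\|_\infty\ge C^{-1}2^{n/2}$. \qed

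\section{Optimality of the Decay Rate}\label{lower}

Here we prove Proposition~\ref{prop:lower} by bounding~\eqref{eq:exact} from below. We may take $j=0$ and $r=d(0,k)\ge1$. Fix $E\in I$, and let
\[
L_l=\delta\,2^{cl/2},\qquad\text{where }b_0\delta=\min\{1/2,\,1-2^{-c/2}\}.
\]
Then $b_lL_l=b_0\delta\,2^{-cl/2}\le1/2$. The set $B_n\setminus\{0,k\}$ is the disjoint union of its maximal balls. There are two of each radius $0\le l\le r-2$ and one of each radius $r\le l\le n-1$, and they carry independent copies of $X_l(E)$. Let $\mathcal E$ be the event that each of these copies is at most $L_l$ in modulus. Then
\[
\pp(\mathcal E)\ge\prod_{l\ge0}\pp(|X_l(E)|\le L_l)^2 .
\]
By Theorem~\ref{thm:uniform}, $\pp(|X_l|>L_l)\le C(l+1)2^{-cl/2}$, which is summable. Each single factor is bounded below on $I$, because $\varrho>0$ and because $|X_l|\le\delta$ whenever $|V_x-E|\ge b_0+1/\delta$ for all $x\in B_l$. So $\pp(\mathcal E)$ is bounded below uniformly in $n$, $k$ and $E\in I$.

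We now estimate the entries of~\eqref{eq:2by2} on $\mathcal E$. In terms of the Green function $G$ of $H_n$ at energy $E$,
\[
t=\lim_{V_0,V_k\to\infty}V_0V_k\,G(k,0),\qquad\frac1{V_0-u_0}=\lim_{V_k\to\infty}G(0,0).
\]
The identities~\eqref{eq:down}, \eqref{eq:g} and~\eqref{eq:base} are algebraic and hold for real $V_0,V_k$ as well. In the limit $V_0\to\infty$ we have $x_0=0$ and, for $l\le r-2$,
\[
x_{l+1}=\frac{\bar x_l}{1+p_{l+1}\bar x_l},\qquad\bar x_l=\frac{x_l+Y_l}2,\qquad V_0\,g_{r-1}\to\prod_{l=0}^{r-2}\frac1{1+p_{l+1}\bar x_l}.
\]
Since $L_l/(1-b_0\delta)\le L_{l+1}$, induction gives $|x_l|\le L_l$ for $l\le r-1$. The product therefore lies between two positive constants. The same holds in the half of $B_r$ containing $k$.

Next we iterate~\eqref{eq:down} downwards, starting from $\sigma_n=\alpha_n\in[0,b_n]$ and taking $V_k=\infty$, so that $|Y_l|\le L_l$ also for $l=r-1$. If $\sigma_{l+1}\in[0,b_{l+1}]$, then $q=\sigma_{l+1}+p_{l+1}\in[p_{l+1},b_l]$ and $|qY_l|\le1/2$. Hence $\sigma_l\in[0,b_l]$. At the last step we obtain $|u_0-E|=\sigma_0\le b_0$, and by symmetry $|u_k-E|\le b_0$. In~\eqref{eq:base} we have $q\in[p_r,b_{r-1}]$, and the denominator lies in $[1/2,3/2]$. Thus there is a constant $T\ge1$ such that
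\[
T^{-1}2^{-(1+c)r}\le|t|\le T\,2^{-(1+c)r}\qquad\text{on }\mathcal E .
\]

Finally, we restrict the inner integral in~\eqref{eq:exact} to $|t|\le|w-u_k|\le T$. There both $w$ and $v(w)$ lie within distance $b_0+T$ of $I$, where $\varrho\ge\kappa_0>0$. On $\mathcal E$ the integral is therefore at least
\[
2\kappa_0^2\,|t|\log(T/|t|)\ge2\kappa_0^2\,T^{-1}(\log2)\;r\,2^{-(1+c)r}.
\]
Taking the expectation and integrating over $I$ completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{AGKW} M.~Aizenman, F.~Germinet, A.~Klein, and S.~Warzel. On Bernoulli decompositions for random variables, concentration bounds, and spectral localization. \emph{Probab. Theory Related Fields} 143 (2009).
\bibitem{APSSS} M.~Aizenman, R.~Peled, J.~Schenker, M.~Shamis, and S.~Sodin. Matrix regularizing effects of Gaussian perturbations. \emph{Commun. Contemp. Math.} 19 (2017).
\bibitem{AW2} M.~Aizenman and S.~Warzel. On the ubiquity of the Cauchy distribution in spectral problems. \emph{Probab. Theory Related Fields} 163 (2015).
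\bibitem{AW} M.~Aizenman and S.~Warzel. \emph{Random Operators}. Graduate Studies in Mathematics 168, AMS, 2015.
\bibitem{BO} S.~Becker and I.~Oltman. Disorder on the hyperbolic square lattice I: Anderson delocalization and absolutely continuous spectrum. arXiv:2609.20798.
\bibitem{Bovier} A.~Bovier. The density of states in the Anderson model at weak disorder: a renormalization group analysis of the hierarchical model. \emph{J. Stat. Phys.} 59 (1990).
\bibitem{CGK} J.-M.~Combes, F.~Germinet, and A.~Klein. Generalized eigenvalue-counting estimates for the Anderson model. \emph{J. Stat. Phys.} 135 (2009).
\bibitem{Dyson} F.~J.~Dyson. Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Comm. Math. Phys.} 12 (1969).
\bibitem{JS1} H.~Jiang and Y.~Shi. All-disorder localization for the one-dimensional Anderson model with power-law hopping. arXiv:2611.02724.
\bibitem{JS2} H.~Jiang and Y.~Shi. Localization for Anderson models with power-law hopping at non-subcritical decay exponents. arXiv:2612.05335.
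\bibitem{K1} E.~Kritchevski. Spectral localization in the hierarchical Anderson model. \emph{Proc. Amer. Math. Soc.} 135 (2007).
\bibitem{K2} E.~Kritchevski. Hierarchical Anderson model. In \emph{CRM Proc. Lecture Notes} 42, AMS, 2007.
\bibitem{K3} E.~Kritchevski. Poisson statistics of eigenvalues in the hierarchical Anderson model. \emph{Ann. Henri Poincar\'e} 9 (2008).
\bibitem{KS} H.~Kunz and B.~Souillard. Sur le spectre des op\'erateurs aux diff\'erences finies al\'eatoires. \emph{Comm. Math. Phys.} 78 (1980).
\bibitem{Lloyd} P.~Lloyd. Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states. \emph{J. Phys. C} 2 (1969).
\bibitem{MLP} F.~L.~Metz, L.~Leuzzi, and G.~Parisi. Renormalization flow of the hierarchical Anderson model at weak disorder. \emph{Phys. Rev. B} 89 (2014), 064201.
\bibitem{MLPS} F.~L.~Metz, L.~Leuzzi, G.~Parisi, and V.~Sacksteder. Transition between localized and extended states in the hierarchical Anderson model. \emph{Phys. Rev. B} 88 (2013), 045103.
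\bibitem{Minami} N.~Minami. Local fluctuation of the spectrum of a multidimensional Anderson tight binding model. \emph{Comm. Math. Phys.} 177 (1996).
\bibitem{Molchanov} S.~Molchanov. Hierarchical random matrices and operators. Application to Anderson model. In \emph{Multidimensional Statistical Analysis and Theory of Random Matrices}, VSP, Utrecht, 1996, 179--194.
\bibitem{MG} C.~Monthus and T.~Garel. A critical Dyson hierarchical model for the Anderson localization transition. \emph{J. Stat. Mech.} (2011). arXiv:1102.4701.
\bibitem{vSW} P.~von Soosten and S.~Warzel. Renormalization group analysis of the hierarchical Anderson model. \emph{Ann. Henri Poincar\'e} 18 (2017), 1919--1947. arXiv:1608.01602.
\bibitem{vSW2} P.~von Soosten and S.~Warzel. Singular spectrum and recent results on hierarchical operators. arXiv:1705.04884.
\end{thebibliography}
\end{document}
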